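# On low-rank approximation for the Huber loss and other robust losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the approximation of an $n\times m$ matrix by a matrix of rank $k$, where the error is the sum of a loss $\phi$ over all entries. For the Huber loss, and for every even convex loss with $\phi(2x)=O(\phi(x))$, we obtain a randomized $(1+\varepsilon)$-approximation in time $(nm)^{\mathrm{poly}(k/\varepsilon)}$ on arbitrary real inputs. The best earlier guarantee for the Huber loss was a factor $O(k)$, with the rank increased by a logarithmic factor. Our running time also holds for nonconvex losses, such as Tukey's loss and the truncated square of robust PCA, when we compete against solutions with polynomially bounded errors. The algorithm combines sensitivity sampling with optimization in an arrangement of level sets, following the $k$-means algorithm of Cabello and Giannopoulos [4]. The new step is to describe coresets of the unknown optimal factor, at logarithmically many scales, with a logarithmic number of bits in total. The method extends to tensors.

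## 1 Introduction

In *entrywise low-rank approximation* we are given a matrix $A$, an integer $k$ and a loss function $\phi$, and we seek a matrix $L$ of rank at most $k$ that minimizes $\sum_{i,j}\phi(A_{ij}-L_{ij})$. For $\phi(x)=x^2$ this is principal component analysis (PCA). A few corrupted entries can dominate a sum of squares, so robust statistics replaces the square by a loss that is quadratic near zero and grows more slowly further out. The standard choice is the Huber loss.

The known approximation schemes concern homogeneous losses, namely $|x|^p$ and the $\ell_0$ loss [1, 3, 7]. For general losses, Song, Woodruff and Zhong [15] and Woodruff and Yasuda [17] obtain factors polynomial in $k$, and their solutions have rank of order at least $k\log m$. To our knowledge, it was open whether the Huber loss admits a polynomial-time approximation scheme, even for $k=1$. We give one for every fixed $k$.

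### 1.1 Formalization of the problem

A *loss of order* $p\ge1$ is an even continuous function $\phi\not\equiv0$ that is nondecreasing on $[0,\infty)$, has $\phi(0)=0$, and satisfies
$$\phi(\lambda x)\le\lambda^p\phi(x)\qquad\text{for all }\lambda\ge1.\tag{1}$$
The following losses all have order 2.

- The Huber loss, which is $x^2$ for $|x|\le1$ and $2|x|-1$ otherwise, and the losses $\sqrt{1+x^2}-1$, $\ |x|-\ln(1+|x|)$ and $\ln\cosh x$. These are convex.
- The truncated square $\min\{x^2,1\}$ and the Tukey, Cauchy, Welsch and Geman–McClure losses. These are not convex.

Every even convex $\phi$ with $\phi(0)=0$ and $\phi(2x)\le p\,\phi(x)$ satisfies (1), because $x\phi'(x)\le\phi(2x)$.

For a vector, matrix or tensor $X$, let $\Phi(X)$ be the sum of the losses of its entries and let $\|X\|_\infty$ be its largest absolute entry. For $A\in\mathbb R^{n\times m}$ and $k<\min\{n,m\}$, define
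$$\mathrm{opt}=\inf_{\operatorname{rank}L\le k}\Phi(A-L),\qquad \mathrm{opt}_\Lambda=\min_{\substack{\operatorname{rank}L\le k\\ \|A-L\|_\infty\le\Lambda}}\Phi(A-L).$$
We use $\mathrm{opt}_\Lambda$ only when its constraints can be met. For the truncated square we have
$$\Phi(A-L)=\min_S\big(\|A-L-S\|_F^2+\|S\|_0\big),$$
where $\|S\|_0$ counts nonzero entries. This is the low-rank plus sparse objective of robust PCA, and $\Lambda$ bounds the magnitude of the corruptions.

### 1.2 Results

For every convex loss of finite order, we compute a matrix of rank at most $k$ and cost at most $(1+\varepsilon)\mathrm{opt}$ in time $(nm)^{\mathrm{poly}(k/\varepsilon)}$ (Corollary 10). For the nonconvex losses listed above, we obtain cost at most $(1+\varepsilon)\mathrm{opt}_\Lambda$ in time $(nm\Lambda)^{\mathrm{poly}(k/\varepsilon)}$ (Corollary 11). No assumption is made on the number or the positions of the corruptions. We do not know how to remove the dependence on $\Lambda$ in the nonconvex case. Both results follow from Theorem 9, which holds for all losses of finite order.

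Cabello and Giannopoulos [4] cluster segments as follows. They derive sampling probabilities from a crude solution, bound a VC-dimension by counting the cells of an arrangement, and minimize a sum of functions with Vigneron's technique [16]. We use the same tools. Once one factor of $L$ is known, Vigneron's technique finds the other (Section 3). To find the first factor, we need a coreset of the rows of the *unknown* second factor, and we enumerate its possible descriptions.

The difficulty is that columns of different cost need different coresets, one for each of logarithmically many scales. The example in Section 2 shows that all these scales can matter. Guessing row indices and coordinates at each scale takes about $\log^2(nm)$ bits, which gives only quasi-polynomial time. Section 4 reduces this to a logarithmic number of bits, using three observations.

1. The rows that interact with the residual of a crude solution can be sampled from a known distribution, so their indices need not be guessed.
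2. The remaining rows contribute almost the same function to every column, and this function can be described without naming them.
3. The precision needed at one scale is bounded by a ratio of volumes at nearby scales, and these ratios telescope.

Section 5 obtains the crude solution by iterating the procedure itself. Section 6 treats tensors.

### 1.3 Related work

Ban et al. [3] gave an $n^{\mathrm{poly}(k/\varepsilon)}$-time scheme for $|x|^p$ with $0<p<2$ and polynomially bounded entries. They guess a $p$-stable sketch of an optimal factor. Schemes are also known for $\ell_0$ [7] and for even $p>2$ [1]. For the $\ell_p$ norm, some $k$ columns of $A$ give a $(k+1)$-approximation [6], and we use the $\ell_\infty$ case of that argument. Our contribution concerns losses that are not homogeneous.

For such losses, Song, Woodruff and Zhong [15] obtain a $\mathrm{poly}(k)$-approximation with $O(k\log m)$ columns. For the Huber loss, Woodruff and Yasuda [17] improve the factor to $O(k)$ with $O(k\log\log k\cdot\log m)$ columns. Recovery guarantees for robust PCA, such as those of [5], assume incoherence and well-spread corruptions.

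Sensitivity sampling [9] has been developed for regression with general losses when the design matrix is known [12, 14]. In particular, Jambulapati et al. [12] use a separate set of importance weights for each dyadic value of the objective, and our scales follow that idea. Guessing the values of a random sample is familiar from dense optimization problems [2]. Mahankali and Woodruff [13] used a crude solution to make guessing cheaper for $\ell_p$ losses.

Exact optimization is NP-hard already for $k=1$ and $\phi(x)=|x|$ [11]. Condition (1) cannot simply be dropped. For the convex function $\max\{0,|x|-1\}$ and $k=1$, it is NP-hard to decide whether cost zero is attainable [10].

### 1.4 Definitions and notation

We work in the Real-RAM model, with unit cost for evaluating $\phi$. The loss is fixed, and the polynomials written $\mathrm{poly}(\cdot)$ may depend on it. We write $\log$ for the binary logarithm and $Q=[-1,1]^d$.

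Monotonicity and (1) give
$$\phi(x_1+\dots+x_d)\le d^p\big(\phi(x_1)+\dots+\phi(x_d)\big).\tag2$$
For $\eta\in(0,1)$ and $C_\eta=(3p/\eta)^p$ we also have
$$|\phi(x+y)-\phi(x)|\le\eta\,\phi(x)+C_\eta\,\phi(y).\tag3$$
To see this, put $\beta=\eta/(2p)$. If $|y|\le\beta|x|$, then $\phi(x+y)$ lies between $(1-\beta)^p\phi(x)$ and $(1+\beta)^p\phi(x)$. Otherwise both $\phi(x+y)$ and $\phi(x)$ lie in $[0,C_\eta\phi(y)]$.

A *maximum-volume basis* of a compact set $S$ that spans $\mathbb R^d$ is a $d\times d$ matrix $X$ with columns in $S$ that maximizes $|\det X|$. By Cramer's rule, $S\subseteq XQ$. If $S$ does not span $\mathbb R^d$, we take such a basis inside its span and add zero columns, so that again $S\subseteq XQ$.

## 2 An example of rank-one approximation for the Huber loss

Under the Huber loss, one matrix of rank one can fit logarithmically many disjoint blocks. Consequently, no constant number of columns gives a constant-factor approximation. A lower bound of this kind appears in [15].

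**Theorem 1.** *Let $\phi$ be the Huber loss, and let $R\ge2$ and $T\ge1$ be integers. There is a $0/1$ matrix $A$, with at most $2R^{3T}$ rows and columns, such that $\mathrm{opt}\le\frac{3}{R-1}\Phi(A)$ for $k=1$, while every matrix whose columns are spanned by at most $T/2$ columns of $A$ costs at least $\Phi(A)/2$.*

*Proof.* For $s,t\in\{1,\dots,T\}$, row group $s$ has $R^{3s}$ rows and column group $t$ has $R^{3(T-t)}$ columns. Let $A$ be $1$ on the blocks with $s=t$ and $0$ elsewhere. Then $\Phi(A)=TR^{3T}$.

Let $L$ equal $R^{2(t-s)}$ on block $(s,t)$. It has rank one and agrees with $A$ on the diagonal blocks. Block $(s,t)$ has $R^{3T+3(s-t)}$ entries. It therefore costs at most $2R^{3T-(t-s)}$ if $t>s$, and $R^{3T-(s-t)}$ if $t<s$. Summing the geometric series gives the first claim.

A matrix spanned by at most $T/2$ columns of $A$ vanishes on at least $T/2$ row groups. This gives the second claim. ∎

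## 3 An arrangement approach to regression

If one factor of $L$ is fixed, each row of the other factor solves a possibly nonconvex problem in $k$ variables. Vigneron [16] approximates such sums by cutting the parameter space along level sets of the summands. In our case the level sets are hyperplanes, so $\phi$ need not be algebraic.

**Theorem 2.** *Let $a\in\mathbb R^m$, $v_1,\dots,v_m\in\mathbb R^k$, $\varepsilon\in(0,1)$ and $0<\delta\le\Lambda$. Put*
$$f(u)=\sum_j\phi(a_j-\langle u,v_j\rangle),\qquad P=\{u:\ |a_j-\langle u,v_j\rangle|\le\Lambda\text{ for all }j\}.$$
*In time $(2m\varepsilon^{-1}\log(2\Lambda/\delta))^{O(k^2)}$ we can either report that $P$ is empty or find $u\in P$ with $f(u)\le(1+\varepsilon)\min_Pf+m\phi(\delta)$.*

*Proof.* Restrict $u$ to the span of the $v_j$, which makes $P$ bounded. Take as levels the number $\Lambda$ and all numbers $\delta(1+\varepsilon/2p)^s\le\Lambda$ with $s=0,1,\dots$. Form the arrangement of the hyperplanes $a_j-\langle u,v_j\rangle=\pm\theta$, over all $j$ and all levels $\theta$.

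The set $P$ is a union of relatively open faces. On each of them, $|a_j-\langle u,v_j\rangle|$ stays in $[0,\delta]$ or between two consecutive levels. By (1), any two points $u,u'$ of such a face satisfy $f(u)\le(1+\varepsilon)f(u')+m\phi(\delta)$. Every face in $P$ contains the centroid of at most $k+1$ vertices of the arrangement. We try all such centroids in $P$ and return the best. ∎

## 4 A coreset for an unknown factor

In this section the input consists of vectors $e_1,\dots,e_m\in\mathbb R^n$ with entries $e_{ij}$, finite nonempty sets $Y_1,\dots,Y_m\subseteq Q$, and numbers $\varepsilon\in(0,1)$, $0<\delta\le\Lambda$ and $\tau$. We define
$$\kappa=d(3d)^p,\qquad c=\lceil\log(4^{p+1}\kappa)\rceil,\qquad\eta=\frac{\varepsilon}{2^{c+2p+10}\kappa},$$
and let $K$ be the least power of two with $K\ge C_\eta(d+1)^p/\eta$. Thus $K=\mathrm{poly}(d/\varepsilon)$. We assume that
$$\sum_j\Phi(e_j)\le\tau\qquad\text{and}\qquad K^2nm\,\phi(\delta)\le\tau.\tag4$$
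A matrix $B\in\mathbb R^{n\times d}$ is *admissible* if $\|B\|_\infty\le\Lambda$ and
$$\mathrm{val}(B):=\sum_j\min_{y\in Y_j}\Phi(e_j-By)\le\tau.$$
Fix an admissible $B$, with rows $b_i$, and let $y_j^*\in Y_j$ attain the $j$-th minimum. We want to make nearly optimal choices $y_j$ without seeing $B$. Call a bit string *short* if its length is at most $\mathrm{poly}(d/\varepsilon)\cdot\log(2m\Lambda/\delta)$. We can afford to enumerate all short strings.

We use the Vapnik–Chervonenkis inequality in the following form.

**Theorem 3** (see [8, Theorem 3.1]). *Suppose that a family of events in a finite probability space induces at most $S$ subsets on any $N$ points. For $N$ independent samples, the expected maximum, over the family, of the absolute difference between frequency and probability is $O(\sqrt{\log(2S)/N})$.*

A *slab function* on $\mathbb R^d$ is a function $w\mapsto g(|\alpha-\langle z,w\rangle|)$ with $g$ nondecreasing.

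**Lemma 4.** *Let $f,f_1,\dots,f_N$ be independent samples from a distribution on finitely many slab functions with values in $[-H,H]$. Then*
$$\mathbb E\sup_w\Big|\frac1N\sum_sf_s(w)-\mathbb Ef(w)\Big|\le H\omega_N,\qquad\text{where }\ \omega_N=c_0\sqrt{d\log(2N)/N}$$
*and $c_0$ is an absolute constant.*

*Proof.* Fix a number $\theta$. For a slab function $f$, the condition $f(w)>\theta$ depends only on the position of $w$ relative to at most two hyperplanes. An arrangement of $2N$ hyperplanes has at most $(4N+1)^d$ faces. Hence Theorem 3 applies, with $S=(4N+1)^d$, to the events $\{f:f(w)>\theta\}$ indexed by $w$. Now integrate over $\theta$, using $f(w)+H=\int_{-H}^H\mathbf 1[f(w)>\theta]\,d\theta$. ∎

We next introduce the scales. Let $h=2\log K$ and $T=\lceil\log m+p+4\rceil+c$. For integers $-h\le t\le T$, put
$$\gamma_t=2^t\tau/m,\qquad S_t=\{y\in Q:\ \Phi(By)\le\gamma_t\}.$$
In the next lemma, $\phi(r_{it})/\gamma_t$ is the sensitivity of row $i$ at scale $t$. Part (a) bounds the total sensitivity, and part (b) says that relative precision $1/G_t$ suffices at this scale.

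**Lemma 5.** *There are invertible matrices $F_t$, for $-h\le t\le T$, and positive integers $G_t$, for $0\le t\le T$, with the following properties. Write*
$$r_{it}=\|F_t^\top b_i\|_1=\max_{y\in F_tQ}|\langle b_i,y\rangle|.$$

*(a) We have $S_t\subseteq F_tQ$, $\ r_{it}\le3d^2\Lambda$ and $\sum_i\phi(r_{it})\le\kappa\gamma_t$.*

*(b) For $t\ge0$ we have $\sum_i\phi(r_{it}/G_t)\le\kappa\gamma_t/K^2$.*

*(c) The whole sequence $(F_t)$ can be decoded from a short string, and $\sum_t\log(2G_t)\le\mathrm{poly}(d/\varepsilon)\cdot\log(2m\Lambda/\delta)$.*

*Proof.* The sets $S_t$ are compact and increase with $t$. By (4) we have $n\phi(\delta)\le\gamma_{-h}$, so they all contain $\frac{\delta}{d\Lambda}Q$. Let $X_t$ be a maximum-volume basis of $S_t$ and let $D_t=|\det X_t|$. Then
$$\Big(\frac{\delta}{d\Lambda}\Big)^d\le D_{-h}\le\dots\le D_T\le d!.$$
The cofactor formula shows that every invertible matrix $M$ with entries in $[-1,1]$ satisfies
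$$M^{-1}Q\subseteq\frac{d!}{|\det M|}\,Q.\tag5$$

Starting from the identity matrix $F_{T+1}$ and going downwards, we construct $F_t$ so that
$$X_tQ\subseteq F_tQ\subseteq3X_tQ.\tag6$$
Since $S_t\subseteq F_{t+1}Q$, the matrix $M=F_{t+1}^{-1}X_t$ has entries in $[-1,1]$. Let $g_t=\lceil\log(2d\cdot d!/|\det M|)\rceil$. Round the entries of $M$ towards zero to multiples of $2^{-g_t}$, and call the result $M_t$. By (5), $M_t=M(\mathrm{Id}+E)$ with $EQ\subseteq\frac12Q$. Hence $\frac12Q\subseteq(\mathrm{Id}+E)Q\subseteq\frac32Q$, and
$$F_t:=2F_{t+1}M_t=2X_t(\mathrm{Id}+E)$$
satisfies (6).

The matrices $M_t$ determine the sequence $(F_t)$, and $M_t$ takes $O(d^2g_t)$ bits. We have $|\det M|=D_T$ for $t=T$, and $|\det M|\ge D_t/(3^dD_{t+1})$ for $t<T$. The sum therefore telescopes:
$$\sum_tg_t\le(T+h+1)\cdot O(d\log 2d)+\log(1/D_{-h}).$$
This proves the first half of (c).

For (a), let $x_1,\dots,x_d\in S_t$ be the columns of $X_t$. By (6), $S_t\subseteq F_tQ$ and $r_{it}\le3d\max_a|\langle b_i,x_a\rangle|\le3d^2\Lambda$. It follows that
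$$\sum_i\phi(r_{it})\le(3d)^p\sum_a\Phi(Bx_a)\le\kappa\gamma_t.$$

For (b), set $G_t=\lceil3\,d!\,D_t/D_{t-h}\rceil$. Applying (5) to $X_t^{-1}X_{t-h}$ gives
$$F_tQ\subseteq3X_tQ\subseteq G_tX_{t-h}Q\subseteq G_tF_{t-h}Q.$$
Thus $r_{it}/G_t\le r_{i,t-h}$, and (b) follows from (a) at scale $t-h$. Finally, $\sum_{t=0}^T\log(D_t/D_{t-h})\le h\log(D_T/D_{-h})$, which completes (c). ∎

We now assign a scale to each column, using only the input and the matrices $F_t$. Let $\ell(j)$ be the least $t\ge0$ such that $\Phi(e_j)\le\gamma_t$ and $Y_j\cap F_tQ\neq\emptyset$. Let $J_t=\{j:\ell(j)+c=t\}$.

**Lemma 6.** *The sets $J_0,\dots,J_T$ partition the columns. Each $j\in J_t$ satisfies $\Phi(e_j)\le\gamma_t$ and $y_j^*\in F_tQ$. Moreover, $\sum_t|J_t|\gamma_t\le2^{c+p+4}\tau$.*

*Proof.* By (2),
$$\Phi(By_j^*)\le2^p\big(\Phi(e_j)+\Phi(e_j-By_j^*)\big).\tag7$$
So the numbers $\alpha_j=\Phi(e_j)+\Phi(By_j^*)$ sum to at most $2^{p+2}\tau$. Every $t\ge0$ with $\gamma_t\ge\alpha_j$ meets both conditions in the definition of $\ell(j)$. Hence $\ell(j)$ exists and $\gamma_{\ell(j)}\le\tau/m+2\alpha_j$. Summing gives $\sum_j\gamma_{\ell(j)}\le2^{p+4}\tau$. This proves the last claim and shows that $\ell(j)+c\le T$.

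Take $y\in Y_j\cap F_{\ell(j)}Q$. Lemma 5(a) gives $\Phi(By)\le\kappa\gamma_{\ell(j)}$, and therefore
$$\Phi(e_j-By_j^*)\le\Phi(e_j-By)\le2^p(1+\kappa)\gamma_{\ell(j)}.$$
By (7), $\Phi(By_j^*)\le4^{p+1}\kappa\gamma_{\ell(j)}\le\gamma_{\ell(j)+c}$. Thus $y_j^*\in S_{\ell(j)+c}\subseteq F_{\ell(j)+c}Q$. ∎

The next lemma builds the coreset for one scale. Choose $N=\mathrm{poly}(d/\varepsilon)$ such that $\omega_N\le\eta/(C_\eta K)$.

**Lemma 7.** *Suppose that $J_t\ne\emptyset$. Draw $N$ row indices independently, with probabilities proportional to*
$$\mu_i=\frac{\gamma_t}{n}+\frac1{|J_t|}\sum_{j\in J_t}\phi(e_{ij}).$$
*To each outcome one can attach $O(Nd)$ integers, of absolute value at most $2G_t$, so that the following holds. The integers, the sample, $F_t$, $J_t$ and the input define explicit functions $\Psi_j$, for $j\in J_t$, with*
$$\mathbb E\sum_{j\in J_t}\ \sup_{y\in F_tQ}\Big|\Psi_j(y)-\big(\Phi(e_j-By)-\Phi(e_j)\big)\Big|\le2^{p+4}\eta\kappa\,|J_t|\gamma_t.$$

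*Proof.* We drop the index $t$ and write $y=Fw$ with $w\in Q$. Note that $\mu:=\sum_i\mu_i\le2\gamma$. We must approximate $\sum_i\psi_{ij}$, where
$$\psi_{ij}(w)=\phi(e_{ij}-\langle b_i,y\rangle)-\phi(e_{ij}).$$
We modify this sum in six steps. The *error* of a step is the absolute change, maximized over $w\in Q$ and then averaged over $j\in J$.

Call row $i$ *visible* if $\phi(r_i)\le K\mu_i$ and $\phi(r_i/G)\le\mu_i/K$, and *hidden* otherwise. By Lemma 5,
$$\sum_{i\text{ hidden}}\mu_i\le\sum_i\Big(\frac{\phi(r_i)}K+K\phi(r_i/G)\Big)\le\frac{2\kappa\gamma}K.\tag8$$
The first three steps concern the hidden rows, and the last three concern the visible rows.

*Step 1: remove the dependence on the column.* For each hidden row, replace $\psi_{ij}(w)$ by $\phi(\langle b_i,y\rangle)$. By (3), the change is at most $\eta\phi(r_i)+2C_\eta\phi(e_{ij})$. By (8), the error is at most $\eta\kappa\gamma+4C_\eta\kappa\gamma/K\le5\eta\kappa\gamma$.

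*Step 2: round.* A hidden row has $\rho_i:=r_i/G>0$. Round $F^\top b_i/\rho_i$ towards zero to a vector $z_i\in\mathbb Z^d$, so that $\|z_i\|_1\le G$. The number $\rho_i\lfloor|\langle z_i,w\rangle|\rfloor$ differs from $|\langle b_i,y\rangle|$ by at most $(d+1)\rho_i$. Use it as the argument of $\phi$. By (3) and Lemma 5(b), the error is at most
$$\eta\kappa\gamma+C_\eta(d+1)^p\kappa\gamma/K^2\le2\eta\kappa\gamma.$$

*Step 3: sparsify.* We have
$$\phi\big(\rho_i\lfloor|\langle z_i,w\rangle|\rfloor\big)=\sum_{l=1}^G\big(\phi(l\rho_i)-\phi((l-1)\rho_i)\big)\,\mathbf 1\big[|\langle z_i,w\rangle|\ge l\big].$$
The coefficients are nonnegative, and their sum over all hidden rows is at most $\sum_i\phi(r_i)\le\kappa\gamma$. Give any remaining weight to the pair $(z,l)=(0,1)$, whose indicator is zero. The hidden rows then contribute $\kappa\gamma\cdot\Pr[|\langle z,w\rangle|\ge l]$, for some distribution on integer pairs $(z,l)$. By Lemma 4, there exist $N$ pairs $(z^{(s)},l^{(s)})$ such that
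$$\Theta(w)=\frac{\kappa\gamma}N\sum_{s=1}^N\mathbf 1\big[|\langle z^{(s)},w\rangle|\ge l^{(s)}\big]$$
approximates this contribution with error at most $\kappa\gamma\omega_N\le\eta\kappa\gamma$. Evaluating $\Theta$ requires neither the row indices nor the numbers $\rho_i$.

*Step 4: round in known units.* For each row, let $\xi_i$ be the largest number among $\delta,2\delta,4\delta,\dots$ with $\xi_i\le3d^2\Lambda$ and $\phi(\xi_i)\le\mu_i/K$. It exists because (4) gives $\phi(\delta)\le\gamma/(K^2n)$, and it can be computed without $B$.

A visible row has $r_i/G\le2\xi_i$. Indeed, either $2\xi_i>3d^2\Lambda\ge r_i$, or $\phi(2\xi_i)>\mu_i/K\ge\phi(r_i/G)$. For such a row, round $F^\top b_i/\xi_i$ towards zero to $q_i\in\mathbb Z^d$. Then
$$\|q_i\|_1\le2G,\qquad|\xi_i\langle q_i,w\rangle|\le r_i,\qquad|\xi_i\langle q_i,w\rangle-\langle b_i,y\rangle|\le d\xi_i.$$
Replace $\psi_{ij}$ by
$$\tilde\psi_{ij}(w)=\phi(e_{ij}-\xi_i\langle q_i,w\rangle)-\phi(e_{ij}).$$
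By (2) and (3), the change is at most $2^p\eta(\phi(e_{ij})+\phi(r_i))+C_\eta d^p\mu_i/K$. The error is thus at most $(2^{p+1}+2)\eta\kappa\gamma$. For hidden rows we put $q_i=0$, so that $\tilde\psi_{ij}=0$.

*Step 5: clip.* For a visible row, (3) gives $|\tilde\psi_{ij}(w)|\le\eta\phi(e_{ij})+C_\eta K\mu_i$. Let $\bar\psi_{ij}$ be $\tilde\psi_{ij}$ clipped to the interval $[-C_\eta K\mu_i,\,C_\eta K\mu_i]$. Each term changes by at most $\eta\phi(e_{ij})$, so the error is at most $\eta\gamma$.

*Step 6: sample.* Let $i_1,\dots,i_N$ be the sampled rows, and define
$$\Psi_j(y)=\Theta(w)+\frac1N\sum_{s=1}^N\frac{\mu}{\mu_{i_s}}\,\bar\psi_{i_sj}(w).$$
For each fixed $j$, the functions $(\mu/\mu_i)\bar\psi_{ij}$ are slab functions bounded in absolute value by $2C_\eta K\gamma$, and their mean is $\sum_i\bar\psi_{ij}$. By Lemma 4, the expected error is at most $2\eta\gamma$.

The six errors add up to at most $(2^{p+1}+13)\eta\kappa\gamma\le2^{p+4}\eta\kappa\gamma$. The attached integers are the pairs $(z^{(s)},l^{(s)})$ and the vectors $q_{i_s}$. ∎

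Combining the scales gives a list of candidates that is computed without access to $B$.

**Theorem 8.** *Assume (4). In time $(2m\Lambda/\delta)^{\mathrm{poly}(d/\varepsilon)}\cdot(nm+\sum_j|Y_j|)$ we can compute a random list of tuples from $Y_1\times\dots\times Y_m$ with the following property. For each fixed admissible $B$, with probability at least $1/2$, some tuple in the list satisfies*
$$\sum_j\Phi(e_j-By_j)\le\mathrm{val}(B)+\varepsilon\tau.$$

*Proof.* Enumerate the short strings that may encode $(F_t)$. For each of them, compute the sets $J_t$ and draw the samples of Lemma 7. Then enumerate the strings that may encode the attached integers for all scales together. With a self-delimiting code, these integers take $O(Nd\sum_t\log(2G_t))$ bits, so short strings suffice by Lemma 5(c).

For each pair of strings and each $j\in J_t$, let $y_j$ minimize $\Psi_j$ over $Y_j\cap F_tQ$. Add $(y_1,\dots,y_m)$ to the list. Discard the strings for which some step is undefined.

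Consider the strings that belong to $B$. The first does not depend on the samples, so Lemma 7 applies. By Lemma 6, $y_j^*$ is one of the candidates for $y_j$. Hence $\Phi(e_j-By_j)-\Phi(e_j-By_j^*)$ is at most twice the supremum for column $j$ in Lemma 7. The total excess over $\mathrm{val}(B)$ is nonnegative, and its expectation is at most
$$2\cdot2^{p+4}\eta\kappa\sum_t|J_t|\gamma_t\le2^{c+2p+9}\eta\kappa\tau=\varepsilon\tau/2.$$
Markov's inequality completes the proof. ∎

## 5 Putting it all together

Let $A$ have columns $a_1,\dots,a_m$, let $0<\delta\le\Lambda$, and let $L^*$ attain $\mathrm{opt}_\Lambda$. Put
$$\varepsilon_0=\varepsilon/20,\qquad\Lambda'=(2k+1)\Lambda,\qquad\nu=nm\,\phi(\delta),\qquad C=\max\{K^2,\,C_{\varepsilon_0}/\varepsilon_0\},$$
where $K$ is the constant of Section 4 for $d=2k$ and accuracy $\varepsilon_0$.

**Finite candidate sets.** Choose a set $I$ of $k$ column indices such that the submatrix $U^*=L^*_I$ contains the nonzero columns of a maximum-volume basis of the columns of $L^*$. Column $j$ of $L^*$ is then $U^*v_j^*$ for some $v_j^*\in[-1,1]^k$. The algorithm tries every $I$ and returns the best solution found. We analyze the correct choice.

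Since $\|A_I-U^*\|_\infty\le\Lambda$, the vector $v_j^*$ lies in the known polytope
$$P_j=\{v\in[-1,1]^k:\ \|a_j-A_Iv\|_\infty\le(k+1)\Lambda\},$$
and
$$\|a_j-U^*v\|_\infty\le\Lambda'\qquad\text{for all }v\in P_j.\tag9$$
Let $R=\lceil(k+1)\Lambda'/\delta\rceil$. Let $Z_j$ consist of the convex combinations of $k+1$ vertices of $P_j$, not necessarily distinct, whose coefficients are multiples of $1/R$. Then $|Z_j|\le(n\Lambda/\delta)^{\mathrm{poly}(k)}$.

By Carathéodory's theorem, $v_j^*$ is a convex combination of $k+1$ vertices. Round its coefficients up or down to multiples of $1/R$, preserving their sum. The changes sum to zero, so by (9) the resulting $v\in Z_j$ satisfies $\|U^*(v-v_j^*)\|_\infty\le(k+1)\Lambda'/R\le\delta$. By (3),
$$\sigma:=\sum_j\min_{v\in Z_j}\Phi(a_j-U^*v)\le(1+\varepsilon_0)\,\mathrm{opt}_\Lambda+C_{\varepsilon_0}\nu.\tag{10}$$

**One round.** We maintain $U^0\in\mathbb R^{n\times k}$ and $V^0\in\mathbb R^{k\times m}$, with columns $v_j^0$, such that $\|A-U^0V^0\|_\infty\le\Lambda'$. Initially $U^0=A_I$ and $v_j^0$ is any point of $P_j$. Let $\tau=\Phi(A-U^0V^0)$. We stop if $\tau\le C\nu$.

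Otherwise, put $e_j=a_j-U^0v_j^0$. Compute by brute force a maximum-volume basis $X$ of the finite set
$$\{(v,v_j^0):\ 1\le j\le m,\ v\in Z_j\}\subseteq\mathbb R^{2k}.$$
Write each $(v,v_j^0)$ as $Xy$ with $y\in Q$, and let $Y_j$ be the set of vectors $y$ obtained for column $j$. The unknown matrix $B=[\,U^*\ \ {-U^0}\,]\,X$ satisfies
$$e_j-By=a_j-U^*v.$$
Thus $\mathrm{val}(B)=\sigma$. Each nonzero column of $B$ has the form $U^*v-U^0v_j^0$ with $v\in Z_j$, so $\|B\|_\infty\le2\Lambda'$ by (9).

Apply Theorem 8 with accuracy $\varepsilon_0$ and entry bound $2\Lambda'$. Each tuple in the list gives a matrix $V$ whose $j$-th column lies in $Z_j$. For each such $V$, compute a matrix $U$ row by row with Theorem 2, using $\varepsilon_0$, $\delta$ and $\Lambda'$, and skip $V$ if some row is infeasible. Keep the cheapest among these products $UV$ and the current solution.

**Progress.** Suppose that $\tau>\max\{(1+\varepsilon)\mathrm{opt}_\Lambda,\,C\nu\}$. Then $\mathrm{opt}_\Lambda\le(1-\varepsilon/2)\tau$ and $\nu\le C_{\varepsilon_0}\nu\le\varepsilon_0\tau$. By (10), $\sigma\le(1-\varepsilon/2+2\varepsilon_0)\tau\le\tau$, so $B$ is admissible. With probability at least $1/2$, the list therefore contains a matrix $V$ with
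$$\Phi(A-U^*V)\le(1-\varepsilon/2+3\varepsilon_0)\tau.$$
By (9), the rows of $U^*$ are feasible in Theorem 2. Hence
$$\Phi(A-UV)\le(1+\varepsilon_0)\,\Phi(A-U^*V)+\nu\le(1-\varepsilon/2+5\varepsilon_0)\tau=(1-\varepsilon/4)\tau.$$

By (1), the initial cost is at most $((k+1)\Lambda/\delta)^p\nu$. So $s=\lceil(4p/\varepsilon)\ln((k+1)\Lambda/\delta)\rceil$ successful rounds suffice. The expected number of rounds needed is at most $2s$, and we run $8s$ rounds. Markov's inequality now gives the following.

**Theorem 9.** *Let $\phi$ be a loss of finite order, let $A\in\mathbb R^{n\times m}$, $\varepsilon\in(0,1)$ and $0<\delta\le\Lambda$. In time $(nm\Lambda/\delta)^{\mathrm{poly}(k/\varepsilon)}$ we can compute a matrix $L$ of rank at most $k$ such that, with probability at least $3/4$,*
$$\Phi(A-L)\le\max\{(1+\varepsilon)\,\mathrm{opt}_\Lambda,\ C\,nm\,\phi(\delta)\},\qquad\text{where }C=\mathrm{poly}(k/\varepsilon).$$

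It remains to choose $\delta$ and $\Lambda$. Let $\rho$ be the minimum of $\|A-A_IV\|_\infty$ over all sets $I$ of $k$ columns and all $V\in[-1,1]^{k\times m}$. It is found in time $(nm)^{\mathrm{poly}(k)}$ by solving linear programs in $k+1$ variables. The argument that showed $v_j^*\in P_j$ applies to every matrix $L$ of rank at most $k$, and it gives $\|A-L\|_\infty\ge\rho/(k+1)$. Therefore
$$\phi\big(\rho/(k+1)\big)\le\mathrm{opt}\le nm\,\phi(\rho).\tag{11}$$
If $\rho=0$, we return $A$. Assume from now on that $\rho>0$.

**Corollary 10.** *Let $\phi$ be a loss of finite order with $\phi(\lambda x)\ge\lambda^\theta\phi(x)$ for some $\theta>0$ and all $\lambda\ge1$. This holds with $\theta=1$ for every convex loss, including the Huber loss. For every real matrix $A$, we can compute in time $(nm)^{\mathrm{poly}(k/\varepsilon)}$ a matrix of rank at most $k$ that, with probability at least $3/4$, costs at most $(1+\varepsilon)\mathrm{opt}$.*

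*Proof.* Take $\Lambda=(nm)^{1/\theta}\rho$ and $\delta=(Cnm)^{-1/\theta}\rho/(k+1)$. A single error larger than $\Lambda$ costs more than $nm\,\phi(\rho)$, so $\mathrm{opt}_\Lambda=\mathrm{opt}$ by (11). Also $Cnm\,\phi(\delta)\le\phi(\rho/(k+1))\le\mathrm{opt}$. Now apply Theorem 9. ∎

**Corollary 11.** *Let $\phi$ be a loss of finite order with $\alpha x^2\le\phi(x)\le\beta x^2$ on $[-1,1]$, for constants $0<\alpha\le\beta$. This holds for all the nonconvex losses listed in Section 1.1. Given $A$ and $\Lambda\ge1$, we can compute in time $(nm\Lambda)^{\mathrm{poly}(k/\varepsilon)}$ a matrix of rank at most $k$ that, with probability at least $3/4$, costs at most $(1+\varepsilon)\mathrm{opt}_\Lambda$.*

*Proof.* Let $\rho_0=\min\{1,\rho/(k+1)\}$ and $\delta=\rho_0\sqrt{\alpha/(\beta Cnm)}$. By (11), $Cnm\,\phi(\delta)\le\alpha\rho_0^2\le\mathrm{opt}$. If $\beta nm\rho^2\ge\alpha$, then $1/\delta\le\mathrm{poly}(nmk/\varepsilon)$ and Theorem 9 applies directly.

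Otherwise $\rho<1$, and some solution costs at most $\beta nm\rho^2<\phi(1)$. Every solution that cheap has all its errors below $1$, and hence at most $\Lambda_0=\rho\sqrt{\beta nm/\alpha}$. Thus $\mathrm{opt}_{\Lambda_0}=\mathrm{opt}$. Since $\Lambda_0/\delta\le\mathrm{poly}(nmk/\varepsilon)$, we apply Theorem 9 with $\Lambda_0$ in place of $\Lambda$. ∎

## 6 Extension to tensors

Theorem 8 allows arbitrary sets $Y_j$, and its list does not depend on $B$. We can therefore constrain the factors, and we can handle more than two of them.

Let $A\in\mathbb R^{n\times n\times n}$ with $\|A\|_\infty\le\Lambda$, let $0<\delta\le1\le\Lambda$, and let $Z\subseteq[-1,1]^k$ be finite and nonempty. For example, $Z$ may be a fine grid, its nonnegative part, or $\{0,1\}^k$. A *solution* consists of three sequences $U=(u_a)$, $V=(v_b)$ and $W=(w_c)$, each of $n$ vectors from $Z$. Its cost is
$$\sum_{a,b,c}\phi\big(A_{abc}-\langle u_a,v_b\circ w_c\rangle\big),$$
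where $\circ$ is the coordinatewise product. Let $(U^*,V^*,W^*)$ attain the minimum cost $\mathrm{opt}_Z$. Let $K$ be the constant of Section 4 for $d=2k$ and accuracy $\varepsilon/12$.

Suppose that the current solution $(U^0,V^0,W^0)$ has cost $\tau>\max\{(1+\varepsilon)\mathrm{opt}_Z,\,K^2n^3\phi(\delta)\}$. Let $e_a\in\mathbb R^{n^2}$ be the $a$-th slice of its residual, and let $Y_a=Z\times\{u_a^0\}$. For any $V$ and $W$, let $B$ be the matrix whose row $(b,c)$ is $(v_b\circ w_c,\,-v_b^0\circ w_c^0)$. Then $\|B\|_\infty\le1$, and $e_a-B(u_a,u_a^0)$ is the $a$-th slice of the residual of $(U,V,W)$. Theorem 8 thus gives a list of candidates for $U$. We generate lists for $V$ and $W$ in the same way, independently, and try all triples.

Replace $U^*$, $V^*$ and $W^*$, in this order, by the best member of the corresponding list. At each step, the matrix $B$ is determined by the earlier lists, so it is independent of the list in use. As long as the cost is at most $\tau$, this matrix is admissible, and with probability at least $1/2$ the step adds at most $\varepsilon\tau/12$. With probability at least $1/8$, some triple therefore costs at most
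$$(1-\varepsilon/2)\tau+3\cdot\varepsilon\tau/12=(1-\varepsilon/4)\tau.$$
Any initial solution costs at most $((\Lambda+k)/\delta)^p\,n^3\phi(\delta)$. Iterating as in Section 5 gives our last result.

**Theorem 12.** *Let $\phi$ be a loss of finite order, let $\varepsilon\in(0,1)$, and let $A$, $Z$, $\delta$ and $\Lambda$ be as above. In time $(2n|Z|\Lambda/\delta)^{\mathrm{poly}(k/\varepsilon)}$ we can compute a solution that, with probability at least $3/4$, costs at most*
$$\max\{(1+\varepsilon)\,\mathrm{opt}_Z,\ \mathrm{poly}(k/\varepsilon)\cdot n^3\phi(\delta)\}.$$
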